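\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\Pto}{\stackrel{\mathbb P}{\longrightarrow}}
\newcommand{\bL}{\bm\Lambda}
\newcommand{\bO}{\bm\Omega}
\newcommand{\bo}{\bm\omega}
\newcommand{\D}{\mathcal D}

\title{\textbf{Covariate Balancing Estimators in a Single Network\\ with Arbitrarily Dependent Treatments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
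\maketitle

\begin{abstract}
Low-rank covariate balancing estimates causal effects under interference without a propensity score model, but its asymptotic theory requires many independent clusters. We derive the limit distribution in a single network of $n$ units whose treatments may depend on one another, and on all covariates, in any way compatible with overlap. The errors may be heteroskedastic and dependent, and the low-rank structure may be misspecified. A correctly specified structure may have rank of order $n/\log n$, the largest order at which exact balance can be guaranteed. The estimator is asymptotically normal around the conditional estimand. For the population estimand normality can fail, and we identify all possible limits. Under correct specification, a nominal 2.5\% tail can have probability close to 6.2\%, and replacing the critical value 1.96 by 2.36 restores validity. In the Gaussian model we determine the shortest valid equal-tailed interval. It is the corrected balancing interval whenever outcome noise contributes at least half of the variance.
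\end{abstract}

\section{Introduction}

When units interact, the joint distribution of their treatments is hard to model. Sengupta, Imai and Papadogeorgou (2025), hereafter SIP, avoid modeling it. They posit a low-rank structure for the outcome regressions and choose weights that balance this structure exactly. Their main result (Theorem 4.2) shows that the estimator is asymptotically normal, even under misspecification. It requires independent clusters, a fixed rank, i.i.d.\ errors, and a finite fourth moment of the inverse-probability weights. They leave the case of a single network open.

The difficulty lies in the treatments. With many clusters, a law of large numbers holds whatever the dependence within each cluster. In a single network, one could obtain such a law by assuming that treatments are weakly dependent. That would restore the kind of restriction on the propensity score that balancing was designed to remove.

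In this paper, we treat the single network without such a restriction. First, we derive the limit distribution of the balancing estimator (Theorem~\ref{thm:main}). Apart from an observable leverage condition, nothing is assumed about the propensity score, and overlap implies this condition (Theorem~\ref{thm:primitive}). The theorem of SIP follows as a special case.

Second, we show that normality does not extend to single networks. The covariate fluctuation that enters the estimation error can also determine the treatment pattern, and with it the standard error. This happens in a standard model of peer effects. We characterize all the resulting limits and the exact worst-case tail probability (Theorem~\ref{thm:sharp}), which gives a valid confidence interval (Theorem~\ref{thm:ci}).

Finally, we show that the longer interval is a cost of the problem and not of the estimator. Theorem~\ref{thm:minimax} determines the shortest valid length among all equal-tailed intervals in the Gaussian model.

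\subsection*{Related literature}

Existing limit theorems for observational single networks restrict the dependence among treatments. Ogburn et al.\ (2024) let each treatment depend on neighboring covariates and locally dependent errors. Liu, Zhang and Tchetgen Tchetgen (2025) assume weak network dependence. These papers allow more general outcome models than ours. Tong and Balkus (2026) study linear outcome models under interference. Cattaneo, He and Yu (2025) obtain Gaussian and non-Gaussian limits for a direct effect under Ising assignment, and Bhowal, Chatterjee and Mukherjee (2026) extend the high-temperature case. Deb (2025) proves central limit theorems for conditionally centered statistics of dependent random fields. In contrast, we impose no model on the treatments and allow them to be driven by the whole covariate sample. Armstrong (2022) derives efficiency bounds for experiments with this last feature. Our question is coverage when the assignment rule is unknown.

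Several ingredients come from earlier work. Normality conditional on the design under a leverage condition goes back to Eicker (1967) and Huber (1973). Conditional estimands under misspecification are studied by Abadie, Imbens and Zheng (2014). The Gaussian probability in Equation~\eqref{eq:arc} is a tube formula (Hotelling, 1939). For the quarter circle, Proschan and Hunsberger (1995) found it as the maximal type I error of a trial whose sample size is chosen at an interim look. We show that the same worst case arises in an observational study of fixed size, and we solve the associated minimax problem. The eigenvalue correction in our variance estimator follows Gao and Ding (2025).

\section{Setup}

We consider a sequence of studies indexed by $n$ and usually suppress this index. The letter $C$ denotes a fixed constant in the assumptions, and $C'$ denotes constants that depend only on fixed constants.

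\subsection{Assumptions}

Let $\bm X$ collect all pre-treatment information, including the network and the number of units $M$. The treatment vector $\bm A\in\{0,1\}^M$ has unknown propensity score $e(\bm a;\bm X)=\PP(\bm A=\bm a\mid\bm X)$. The potential outcome $Y_i(\bm a)$ may depend on all of $\bm a$, and we observe $Y_i=Y_i(\bm A)$.

\begin{ass}[Unconfoundedness]\label{a:unconf}
Given $\bm X$, the vector $\bm A$ is independent of $\{Y_i(\bm a)\}_{i,\bm a}$.
\end{ass}

\begin{ass}[Locally dependent errors]\label{a:err}
Write $Y_i(\bm a)=g_i(\bm a)+\epsilon_i(\bm a)$, where $g_i(\bm a)=\E[Y_i(\bm a)\mid\bm X]$. There is a known symmetric zero-one matrix $\bm B=\bm B(\bm X)$, with unit diagonal and row sums at most $\Delta$, such that the following hold for every $\bm a$, given $\bm X$.
\begin{enumerate}[label=(\alph*)]
\item $\bm B$ is a dependency graph: two disjoint sets of errors with no edge between them are independent.
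\item Each error has variance at most $C$, and their covariance matrix is at least $\bm I/C$.
\end{enumerate}
\end{ass}

We write $\rho(t)=\max_{i,\bm a}\E[\epsilon_i(\bm a)^2\,\mathbb I\{|\epsilon_i(\bm a)|>t\}\mid\bm X]$. The errors are \emph{uniformly integrable} if $\rho(t)$ is bounded by a fixed function that tends to zero as $t\to\infty$. The graph $\bm B$ restricts only the errors. It restricts neither interference nor the treatments.

\subsection{Causal estimand of interest}

For known counterfactual weights $f_i(\bm a)$, which may depend on $\bm X$, the estimand is
\[
\mu_f=\E\Big[\sum_{i}\sum_{\bm a}f_i(\bm a)Y_i(\bm a)\Big].
\]
For example, $f_i(\bm a)=\{\mathbb I(\bm a=\bm 1)-\mathbb I(\bm a=\bm 0)\}/M$ gives the global average treatment effect. The cluster-averaged estimands of SIP also have this form.

A \emph{low-rank structure} is a family of known vectors $\bL_i(\bm a)\in\R^d$, which may depend on $\bm X$. It is \emph{correctly specified} if $g_i(\bm a)=\bL_i(\bm a)^\top\bm h$ for a nonrandom $\bm h$. Anonymous, nearest neighbor and additive interference with a linear outcome model are examples. Define
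\[
\bar{\bm v}=\sum_i\sum_{\bm a}f_i(\bm a)\bL_i(\bm a),\qquad \bm v=\E\bar{\bm v},\qquad \bO=\Var(\bar{\bm v}),
\]
where we assume that $\bO$ is finite. The vector $\bar{\bm v}$ is a known function of $\bm X$ alone.

\subsection{The balancing estimator}

Let $\bL$ have rows $\bL_i(\bm A)^\top$, and let $\bm g$ and $\bm\epsilon$ have entries $g_i(\bm A)$ and $\epsilon_i(\bm A)$. The weights of SIP minimize $\|\bm w\|$ subject to the balancing equation $\bL^\top\bm w=\bar{\bm v}$. When $\bL$ has full column rank,
\[
\bm w=\bL(\bL^\top\bL)^{-1}\bar{\bm v},\qquad T=\bm w^\top\bm Y=\bar{\bm v}^\top\hat{\bm h},\qquad \hat{\bm h}=(\bL^\top\bL)^{-1}\bL^\top\bm Y.
\]
Let $\bm h^\circ=(\bL^\top\bL)^{-1}\bL^\top\bm g$ be the best low-rank coefficient at the realized treatments. We call $\bar\mu=\bar{\bm v}^\top\bm h^\circ$ the \emph{conditional estimand} and $\mu^\circ=\bm v^\top\bm h^\circ$ the \emph{population estimand}. Under correct specification, $\bm h^\circ=\bm h$ and $\mu^\circ=\mu_f$.

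Under misspecification, a random center cannot be avoided in general. If a coin toss selects one of two propensity scores with different population projections, $T$ has no constant limit. Corollary~\ref{cor:sip} returns to a nonrandom center under local dependence.

Our analysis starts from the identity
\begin{equation}\label{eq:decomp}
T-\mu^\circ=(\bar{\bm v}-\bm v)^\top\bm h^\circ+\bm w^\top\bm\epsilon .
\end{equation}
The two terms have scales
\[
\tau^2=\bm h^{\circ\top}\bO\bm h^\circ,\qquad s^2=\Var(\bm w^\top\bm\epsilon\mid\bm X,\bm A),\qquad\text{and we set}\quad\sigma^2=\tau^2+s^2.
\]
Let $S_n=(T-\mu^\circ)/\sigma$ and $Z_n=(T-\bar\mu)/s$. If $\bm w=\bm 0$, we take $Z_n$ to be an independent standard normal variable.

\section{Asymptotic inference}

\subsection{Limit distribution}

Let $\bm H=\bL(\bL^\top\bL)^{-1}\bL^\top$ and $\bar H=\max_iH_{ii}$. Define
\[
\delta_n=\inf_{t\ge1}\big\{\Delta^2t\,\bar H^{1/2}+\Delta\rho(t)^{1/2}\big\},
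\]
with $\delta_n=\infty$ if $\bL$ does not have full column rank.

\begin{ass}[Small leverage]\label{a:lev}
$\delta_n\Pto0$.
\end{ass}

For bounded $\Delta$ and uniformly integrable errors, this says that the balancing problem has full rank and $\bar H\Pto0$. For bounded errors, $\Delta$ may grow provided $\Delta^4\bar H\Pto0$.

\begin{ass}[Covariate averages]\label{a:cov}
There are a fixed $k\ge0$ and nonrandom $d\times k$ matrices $\bm P$ with $\bm P^\top\bO\bm P=\bm I_k$ such that
\[
\bm G_n:=\bm P^\top(\bar{\bm v}-\bm v)\dto\mathcal N(\bm 0,\bm I_k).
\]
With probability tending to one, $\sigma>0$ and $\bm h^\circ\in\mathrm{col.sp}(\bm P)+\ker\bO$.
\end{ass}

The central limit theorem assumed here concerns only the covariates. Under correct specification with $\tau>0$, we take $k=1$ and $\bm P=\bm h/\tau$, however large $d$ is. Under misspecification with fixed $d$, we take $k=\mathrm{rank}(\bO)$.

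Define the \emph{direction} $\bo_n=(\bm P^\top\bO\bm h^\circ,s)/\sigma$. It lies in the upper hemisphere $\mathbb S_+^k$, the set of unit vectors in $\R^{k+1}$ with nonnegative last coordinate. For a nonempty closed set $\D\subset\mathbb S^k_+$, let
\[
\Psi_\D(c)=\PP\Big(\max_{\bo\in\D}\bo^\top(\bm G,Z)>c\Big),\qquad(\bm G,Z)\sim\mathcal N(\bm 0,\bm I_{k+1}).
\]

\begin{theorem}[Limit distribution under an arbitrary propensity score]\label{thm:main}
Suppose that Assumptions~\ref{a:unconf}, \ref{a:err} and \ref{a:lev} hold.
\begin{enumerate}[label=(\alph*)]
\item The Wasserstein distance between the law of $Z_n$ given $(\bm X,\bm A)$ and $\mathcal N(0,1)$ is at most $C'\delta_n$. In particular, $Z_n\dto\mathcal N(0,1)$.
\item Suppose that Assumption~\ref{a:cov} also holds. Every subsequence has a further subsequence along which $(\bm G_n,\bo_n,Z_n)\dto(\bm G,\bo,Z)$ and
\[
S_n\dto\bo^\top(\bm G,Z).
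\]
Here $\bm G\sim\mathcal N(\bm 0,\bm I_k)$, and $Z\sim\mathcal N(0,1)$ is independent of $(\bm G,\bo)$.
\item If in addition $\mathrm{dist}(\bo_n,\D)\Pto0$, then for every $c>0$, both $\limsup\PP(S_n>c)$ and $\limsup\PP(S_n<-c)$ are at most $\Psi_\D(c)$.
\end{enumerate}
\end{theorem}

The limit in (b) is standard normal if $\bo$ is independent of $\bm G$, for instance if $\bo$ is constant. The theorem does not require this.

Two choices of $\D$ are of particular interest. Under correct specification with $\tau>0$, we have $\bo_n=(\cos\theta_n,\sin\theta_n)$, where $\tan\theta_n=s/\tau$. If $\D$ is the arc of angles $\Theta=[\theta_1,\theta_2]\subset[0,\pi/2]$, then
\begin{equation}\label{eq:arc}
\Psi_\Theta(c)=\bar\Phi(c)+\frac{\theta_2-\theta_1}{2\pi}\,e^{-c^2/2},
\end{equation}
where $\bar\Phi=1-\Phi$ is the normal tail. The choice $\Theta=[0,\pi/2]$ is always allowed. Under misspecification, the choice $\D=\mathbb S^k_+$ is always allowed, and
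\begin{equation}\label{eq:hemi}
\Psi_{\mathbb S^k_+}(c)=\tfrac12\PP(\chi^2_k>c^2)+\tfrac12\PP(\chi^2_{k+1}>c^2).
\end{equation}

We next recover a nonrandom center. Divide the units into blocks $j=1,\dots,n$, with corresponding rows $\bL_{[j]}$ and $\bm g_{[j]}$, and write $\bar{\bm v}=n^{-1}\sum_j\bm v_{[j]}$. A block may be a cluster or a single unit. Define
\begin{gather*}
\bm V=\frac1n\sum_j\E\bL_{[j]}^\top\bL_{[j]},\qquad \bm h^*=\bm V^{-1}\frac1n\sum_j\E\bL_{[j]}^\top\bm g_{[j]},\\
\zeta_j=\bm v_{[j]}^\top\bm h^*+\bm v^\top\bm V^{-1}\bL_{[j]}^\top(\bm g_{[j]}-\bL_{[j]}\bm h^*).
\end{gather*}

\begin{corollary}[Normality under local dependence]\label{cor:sip}
Let Assumptions~\ref{a:unconf} and \ref{a:err} hold with bounded $\Delta$ and uniformly integrable errors. Let $d$ be fixed and $\bm V\succeq\bm I/C$. Suppose that the triples $(\bL_{[j]}^\top\bL_{[j]},\bL_{[j]}^\top\bm g_{[j]},\bm v_{[j]})$ have a dependency graph of bounded degree and uniformly integrable squared norms. If $\Var(\sum_j\zeta_j)/n\to\tau_*^2$ and $ns^2\Pto s_*^2$, then
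\[
\sqrt n\,(T-\bm v^\top\bm h^*)\dto\mathcal N(0,\tau_*^2+s_*^2).
\]
\end{corollary}

Under the assumptions of Theorem 4.2 of SIP, the triples are i.i.d.\ with finite second moments, and $s_*^2=\Var(\epsilon_i)\,\bm v^\top\bm V^{-1}\bm v$. Their projected weight is $\bL_{[j]}\bm V^{-1}\bm v$, so the corollary gives exactly their center and variance.

\subsection{Failure of asymptotic normality}

Fix the law of the covariates and potential outcomes, together with $\bm P$. A direction $\bo$ is \emph{attainable} if, under some sequence of propensity scores $e_{\bo}$, Assumptions~\ref{a:lev} and \ref{a:cov} hold and $\bo_n\Pto\bo$. The next theorem is a converse of Theorem~\ref{thm:main}.

\begin{theorem}[All limits occur, and the tail bound is exact]\label{thm:sharp}
Let Assumptions~\ref{a:unconf} and \ref{a:err} hold, let $k\ge1$, and let every direction in $\D$ be attainable.
\begin{enumerate}[label=(\alph*)]
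\item For any joint law of $\bm G\sim\mathcal N(\bm 0,\bm I_k)$ and $\bo\in\D$, there are propensity scores under which $S_n\dto\bo^\top(\bm G,Z)$, with $Z$ an independent standard normal variable.
\item For any $c>0$, there are propensity scores under which $\PP(S_n>c)\to\Psi_\D(c)$.
\end{enumerate}
These propensity scores satisfy the conditions of Theorem~\ref{thm:main}(c). They select one of the $e_{\bo}$ as a function of $\bm X$, so they inherit overlap and conditional independence from the $e_{\bo}$.
\end{theorem}

\begin{example}[Nearest neighbor interference]\label{ex:cycle}
Place $n$ units on a cycle, with i.i.d.\ covariates $X_i$ of mean zero and variance one. Let $\bL_i(\bm a)$ be the Kronecker product of $(1,X_i)$ with the indicators of the four values of $(a_i,a_{i+1})$. Let this structure be correct, with i.i.d.\ errors of variance $\sigma_\epsilon^2$. The estimand is the mean outcome when everyone is treated, and $\gamma>0$ is the slope in $X_i$ under that pattern.

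If treatments are independent with probability $p$, then $n\tau^2=\gamma^2$ and $ns^2\Pto\sigma_\epsilon^2/p^2$. Hence every angle with $\tan\theta>\sigma_\epsilon/\gamma$ is attainable. These angles fill the quarter circle as $\sigma_\epsilon/\gamma\to0$.
\end{example}

For the quarter circle, $\Psi_\Theta(1.96)\approx0.062$, against a nominal $0.025$. Two-sided coverage fails as well. Choose the worst direction for the upper tail when $G>0$ and for the lower tail when $G<0$. The two-sided error is then at least $\bar\Phi(c)+e^{-c^2/2}/2$, which is about $0.098$ at $c=1.96$.

Equation~\eqref{eq:hemi} is also attained. In Example~\ref{ex:cycle}, take $k$ uncorrelated covariates and cut the cycle into $k$ equal arcs with treated fractions $\bar a_j$. Let the $j$th slope be $\tan\{3\pi(\bar a_j-1/2)\}$ for $\bar a_j\in(1/3,2/3)$, and zero otherwise. This is a global spillover that the structure omits. Arc-specific treatment probabilities produce any slope vector, while the limit of $\sqrt n\,s$ varies continuously between positive constants. So every direction with positive last coordinate is attainable, and a diagonal argument gives the rest of $\mathbb S^k_+$.

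Non-normality does not require a contrived assignment rule.

\begin{example}[Peer effects in treatment uptake]\label{ex:peer}
In Example~\ref{ex:cycle}, let $X_i=\pm1$ with equal probability, and let
\[
e(\bm a;\bm X)\propto\exp\Big\{\frac3{2n}\Big(\sum_i(2a_i-1)\Big)^2+\sum_iX_i(2a_i-1)\Big\}.
\]
This is a logistic social interaction model in the spirit of Brock and Durlauf (2001), and it satisfies overlap. It has a high-uptake and a low-uptake phase, and the sign of $\sum_iX_i$ selects between them (Amaro de Matos, Patrick and Zagrebnov, 1992). Appendix~\ref{app:peer} shows that every limit law of $S_n$ has a strictly positive mean.
\end{example}

\subsection{Confidence intervals}

Let $\hat u_i=w_i\{Y_i-\bL_i(\bm A)^\top\hat{\bm h}\}$. For a symmetric matrix $\bm K$ and a positive semidefinite estimator $\hat\bO=\hat\bO(\bm X)$, define
\[
\hat s^2=\max(\hat{\bm u}^\top\bm K\hat{\bm u},0),\qquad\hat\tau^2=\hat{\bm h}^\top\hat\bO\hat{\bm h},\qquad\hat\sigma^2=\hat\tau^2+\hat s^2.
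\]
Let $\bm B_+$ be $\bm B$ with its negative eigenvalues set to zero. For independent errors or independent clusters, $\bm B_+=\bm B$.

\begin{ass}[Covariate variance estimator]\label{a:var}
$\bm h^{\circ\top}\hat\bO\bm h^\circ=\tau^2+o_\PP(\sigma^2)$ and $\Delta\,\tr\{\hat\bO(\bL^\top\bL)^{-1}\}=o_\PP(\sigma^2)$.
\end{ass}

\begin{theorem}[Valid confidence intervals]\label{thm:ci}
Let Assumption~\ref{a:var} and the conditions of Theorem~\ref{thm:main}(c) hold. Then $\hat\tau=\tau+o_\PP(\sigma)$, and:
\begin{enumerate}[label=(\alph*)]
\item under correct specification with $\bm K=\bm B$, we have $\hat s=s\{1+o_\PP(1)\}$;
\item for any $\bm g$ with $\bm K=\bm B_+$, we have $\hat s\ge s\{1-o_\PP(1)\}$.
\end{enumerate}
For $\alpha\in(0,1)$, let $c_\alpha$ solve $\Psi_\D(c_\alpha)=\alpha/2$. In either case, the interval $T\pm c_\alpha\hat\sigma$ misses $\mu^\circ$ on each side with limiting probability at most $\alpha/2$. The same holds for $T\pm z_{\alpha/2}\hat s$ as an interval for $\bar\mu$, where $\bar\Phi(z_{\alpha/2})=\alpha/2$.
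\end{theorem}

For a 95\% interval under correct specification, $c_\alpha\approx2.353$ when nothing is known about $s/\tau$. If $s\ge\tau$ is known, then $c_\alpha\approx2.20$.

\subsection{Feasibility under overlap}

We now verify Assumptions~\ref{a:lev}--\ref{a:var} for a fixed network of $M=n$ units. Write $\bar{\bm v}=n^{-1}\sum_i\bm v_i$.

\begin{ass}[Sparse network with overlap]\label{a:prim}
There are constants $m$ and $\eta\in(0,1/2)$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item The unit covariates are i.i.d. Both $\bL_i(\bm a)$ and $\bm v_i$ depend only on the treatments and covariates in a nonrandom set $\mathcal N_i$. Each set has at most $m$ units, and each unit lies in at most $m$ sets.
\item For all arguments, $\|\bL_i(\bm a)\|^2\le Cd$ and $\|\bm v_i\|^2\le Cd$. Also $n^{-1}\sum_i\E\bL_i(\bm\xi)\bL_i(\bm\xi)^\top\succeq\bm I/C$, where $\bm\xi$ consists of fair coins independent of $\bm X$.
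\item In some unknown ordering of the units, which may depend on $\bm X$, the probability that a unit is treated, given $\bm X$ and all earlier treatments, lies in $[\eta,1-\eta]$.
\end{enumerate}
\end{ass}

Part (c) holds if $\PP(A_i=1\mid\bm A_{-i},\bm X)\in[\eta,1-\eta]$ for all $i$. It allows long-range dependence and phase transitions, so $\bL^\top\bL/n$ need not converge.

\begin{theorem}[Sufficient conditions]\label{thm:primitive}
Let Assumptions~\ref{a:unconf}, \ref{a:err} and \ref{a:prim} hold, with bounded $\Delta$ and uniformly integrable errors. There is $c_0=c_0(m,\eta,C)>0$ such that Assumption~\ref{a:lev} holds whenever $d\log(2d)\le c_0n$.

Let $\hat\bO$ be the covariance of $\bar{\bm v}$ when the unit covariates are redrawn i.i.d.\ from their empirical distribution. Then Assumptions~\ref{a:cov} and \ref{a:var} also hold in each of two cases:
\begin{enumerate}[label=(\roman*)]
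\item the structure is correct, $|\bm v_i^\top\bm h|\le C$ for all arguments, and $n\tau^2\ge1/C$;
\item $d$ is fixed, $|g_i|\le C$, $\|\bm v\|\ge1/C$, and $n\bO$ has constant rank with nonzero eigenvalues at least $1/C$.
\end{enumerate}
\end{theorem}

The order of the bound on $d$ cannot be improved. Take $d/2$ equal strata, each with its own treated and control mean, and assign treatments by fair coins. If $n\le\frac14d\log_2d$, each stratum has no treated unit with probability at least $d^{-1/2}$. With probability tending to one, the balancing equation for the mean under treatment then has no solution.

\section{The shortest valid interval}

We now ask whether another procedure can avoid the larger critical value. Consider the following Gaussian model with fixed $d$. There are $n$ units, with i.i.d.\ covariates $\bm X_i\sim\mathcal N(\bm\nu,\bm I)$. The structure is correct, and the errors are i.i.d.\ $\mathcal N(0,\sigma_\epsilon^2)$. The vector $\bar{\bm v}$ is a fixed affine function of the sample mean $\bar{\bm X}$, with slope matrix $\bm\Gamma$, and we take $\hat\bO=\bm\Gamma\bm\Gamma^\top/n$.

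Fix $(\bm\nu_0,\bm h_0)$ with $\bm\gamma=\bm\Gamma^\top\bm h_0\ne\bm 0$, and let $\bm v_0$ be the value of $\bm v$ at $\bm\nu_0$. Fix $\Theta=[\theta_1,\theta_2]\subset(0,\pi/2)$. Suppose that for each $\theta\in\Theta$ there are propensity scores $e_\theta$ under which, at $(\bm\nu_0,\bm h_0)$,
\[
\bar H\Pto0,\qquad \bL^\top\bL/n\Pto\bm V_\theta\succ\bm 0,\qquad\sigma_\epsilon^2\,\bm v_0^\top\bm V_\theta^{-1}\bm v_0=\|\bm\gamma\|^2\tan^2\theta .
\]
Example~\ref{ex:cycle} with normal covariates and errors is such a model.

We allow arbitrary, possibly randomized, intervals $[L,U]$. An interval is \emph{honest} if $\limsup\PP(L>\mu_f)$ and $\limsup\PP(U<\mu_f)$ are at most $\alpha/2$ in the following settings. The parameter is $(\bm\nu_0,\bm h_0)$ plus any fixed vector divided by $\sqrt n$. The propensity scores are any for which Assumptions~\ref{a:lev}--\ref{a:var} hold and $\mathrm{dist}(\theta_n,\Theta)\Pto0$. The interval has \emph{width factor} $c>0$ if $U-L\le\{2c+o_\PP(1)\}\sigma$ at $(\bm\nu_0,\bm h_0)$ under each $e_\theta$.

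For a symmetric probability measure $Q$ on $\R$, define
\begin{equation}\label{eq:game}
q(x;\theta,Q)=\int\bar\Phi\Big(\frac{c+b-x\cos\theta}{\sin\theta}\Big)Q(db),\qquad
\Psi^*_\Theta(c)=\inf_{(Q_\theta)}\E\sup_{\theta\in\Theta}q(G;\theta,Q_\theta).
\end{equation}
Here $G\sim\mathcal N(0,1)$, and the infimum is over all families of symmetric measures.

\begin{theorem}[Minimax length]\label{thm:minimax}
In the Gaussian model, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If an honest interval has width factor $c$, then $\Psi^*_\Theta(c)\le\alpha/2$.
\item If $\Psi^*_\Theta(c)<\alpha/2$, there is an honest interval with width factor $c$. It has the form $T+(b\pm c)\hat\sigma$ for a random shift $b$.
\item If $c\sin\theta_1\ge\sqrt{2\log2}$, then $\Psi^*_\Theta(c)=\Psi_\Theta(c)$.
\end{enumerate}
Consequently, if $c_\alpha\sin\theta_1>\sqrt{2\log2}$, no honest interval has a smaller width factor than $T\pm c_\alpha\hat\sigma$.
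\end{theorem}

At the 95\% level, the last condition holds whenever $\theta_1\ge\pi/4$, that is, whenever $s\ge\tau$ throughout the class. For wider classes the corrected interval remains nearly optimal. Applying (a) and (c) to a subarc starting at $0.551$ shows that, once $\Theta$ is close enough to the whole quarter circle, every honest interval has width factor above $2.25$. The corrected interval has factor below $2.36$, whereas the usual interval has factor $1.96$.

When $\Theta$ is a single point, $\Psi^*_\Theta=\bar\Phi$, and the proof of (a) uses only one propensity score. In that case the usual balancing interval is shortest even among procedures that know the propensity score.

\section{Concluding Remarks}

In a single network, overlap is enough for inference with the balancing estimator. Intervals for the conditional estimand need no change. Intervals for the population estimand need a larger critical value, and no procedure can avoid an increase.

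Some questions remain. When part (c) of Theorem~\ref{thm:minimax} does not apply, we characterize the shortest length by \eqref{eq:game} but have no closed form. Our minimax result concerns equal-tailed intervals under correct specification. We also do not claim that the growth allowed for $\Delta$ is optimal.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abadie, A., Imbens, G. W. and Zheng, F. (2014). Inference for misspecified models with fixed regressors. \emph{J. Amer. Statist. Assoc.} 109.

Amaro de Matos, J. M. G., Patrick, A. E. and Zagrebnov, V. A. (1992). Random infinite-volume Gibbs states for the Curie--Weiss random field Ising model. \emph{J. Stat. Phys.} 66.

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Bhowal, S., Chatterjee, A. and Mukherjee, S. (2026). Scaling limits for Ising models on inhomogeneous random graphs and applications. arXiv:2608.12804.

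Brock, W. A. and Durlauf, S. N. (2001). Discrete choice with social interactions. \emph{Rev. Econ. Stud.} 68.

Cattaneo, M. D., He, Y. and Yu, R. (2025). Robust inference for the direct average treatment effect with treatment assignment interference. arXiv:2502.13238.

Deb, N. (2025). Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields. arXiv:2510.04972.

Eicker, F. (1967). Limit theorems for regressions with unequal and dependent errors. \emph{Proc. Fifth Berkeley Symp.} 1.

Gao, M. and Ding, P. (2025). Causal inference in network experiments: regression-based analysis and design-based properties. \emph{J. Econometrics}.

Hotelling, H. (1939). Tubes and spheres in $n$-spaces, and a class of statistical problems. \emph{Amer. J. Math.} 61.

Huber, P. J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.} 1.

Janson, S. (2004). Large deviations for sums of partly dependent random variables. \emph{Random Structures Algorithms} 24.

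Liu, J., Zhang, D. and Tchetgen Tchetgen, E. J. (2025). Auto-doubly robust estimation of causal effects on a network. arXiv:2506.23332.

Ogburn, E. L., Sofrygin, O., D\'iaz, I. and van der Laan, M. J. (2024). Causal inference for social network data. \emph{J. Amer. Statist. Assoc.} 119.

Owen, D. B. (1956). Tables for computing bivariate normal probabilities. \emph{Ann. Math. Statist.} 27.

Proschan, M. A. and Hunsberger, S. A. (1995). Designed extension of studies based on conditional power. \emph{Biometrics} 51.

Ross, N. (2011). Fundamentals of Stein's method. \emph{Probab. Surv.} 8.

Sengupta, S., Imai, K. and Papadogeorgou, G. (2025). Low-rank covariate balancing estimators under interference. arXiv:2512.13944.

Tong, E. and Balkus, S. V. (2026). Linear models for causal inference under network interference. arXiv:2603.29168.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.

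\endgroup

\clearpage
\appendix
\begin{center}\LARGE\textbf{Supplementary Appendix}\end{center}

\section{Proofs}

We use the dependency graph bound of Ross (2011, Theorem 3.6). Let centered variables $u_i$ have a dependency graph with neighborhoods of size at most $\Delta$, and let their sum have variance $s^2$. Then, for an absolute constant $C_0$, the Wasserstein distance satisfies
\begin{equation}\label{eq:ross}
d_W\Big(\sum_iu_i/s,\ \mathcal N(0,1)\Big)\le C_0\Big\{\frac{\Delta^2}{s^3}\sum_i\E|u_i|^3+\frac{\Delta^{3/2}}{s^2}\Big(\sum_i\E u_i^4\Big)^{1/2}\Big\}.
\end{equation}

\begin{lemma}\label{lem:clt}
Let $\epsilon_i$ be centered, with variances at most $C$ and dependency graph $\bm B$ with row sums at most $\Delta$. Let $\bm w$ be nonrandom, with $\max_iw_i^2\le H\|\bm w\|^2$ and $s^2=\Var(\bm w^\top\bm\epsilon)\ge\|\bm w\|^2/C>0$. For $t\ge1$, suppose $\E\epsilon_i^2\mathbb I(|\epsilon_i|>t)\le\rho$ for all $i$. Put $\delta=\Delta^2tH^{1/2}+\Delta\rho^{1/2}$ and $u_i=w_i\epsilon_i$. Then
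\[
d_W\big(\bm w^\top\bm\epsilon/s,\ \mathcal N(0,1)\big)\le C'\delta,\qquad\E|\bm u^\top\bm B\bm u-s^2|\le C'\delta s^2 .
\]
\end{lemma}

\begin{proof}
Take $\|\bm w\|=1$. Let $u_i'$ be the centered version of $w_i\epsilon_i\mathbb I(|\epsilon_i|\le t)$, and let $\bm u''=\bm u-\bm u'$. Then
\[
\E\|\bm u''\|^2\le\rho,\qquad\sum_i\E|u_i'|^3\le2CtH^{1/2},\qquad\sum_i\E u_i'^4\le4Ct^2H .
\]
Since $\|\bm B\|\le\Delta$, we have $\Var(\sum u_i'')\le\Delta\rho$. So the standard deviation $s'$ of $\sum u_i'$ satisfies $|s'-s|\le(\Delta\rho)^{1/2}$.

The first claim is trivial unless $\delta$ is small, because the distance is at most 2. For small $\delta$ we have $s'\ge s/2$. The two standardized sums differ by at most $2(\Delta\rho)^{1/2}/s$ in $L^1$, and \eqref{eq:ross} applied to $\bm u'$ gives the claim.

For the second claim,
\[
\E|\bm u^\top\bm B\bm u-\bm u'^\top\bm B\bm u'|\le\Delta\,\E\big[\|\bm u''\|\,\|\bm u+\bm u'\|\big]\le C'\Delta\rho^{1/2}.
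\]
The terms $u_i'u_j'$ and $u_l'u_r'$ of $\bm u'^\top\bm B\bm u'$ are independent unless the four indices form a connected subgraph. Each index occurs in at most $C'\Delta^3$ such quadruples. By the arithmetic-geometric mean inequality, $\Var(\bm u'^\top\bm B\bm u')\le C'\Delta^3\sum_i\E u_i'^4\le C'\delta^2$. As $\E\bm u^\top\bm B\bm u=s^2$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By unconfoundedness, $\bm\epsilon$ has the properties in Assumption~\ref{a:err} given $(\bm X,\bm A)$, whatever the propensity score. Since $\bm w=\bm H\bm w$, the Cauchy--Schwarz inequality gives $w_i^2\le H_{ii}\|\bm w\|^2$. Lemma~\ref{lem:clt}, applied conditionally, proves (a).

For (b), write $\bm h^\circ=\bm P\bm\beta+\bm h'$ with $\bm h'\in\ker\bO$. Then $\bm\beta=\bm P^\top\bO\bm h^\circ$ and $\tau=\|\bm\beta\|$. Almost surely, $\bar{\bm v}-\bm v$ is orthogonal to $\ker\bO$. Hence \eqref{eq:decomp} becomes $S_n=\bo_n^\top(\bm G_n,Z_n)$.

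The pair $(\bm G_n,\bo_n)$ is tight and is a function of $(\bm X,\bm A)$. By (a), replacing $Z_n$ by an independent standard normal variable changes the expectation of any bounded Lipschitz function of $(\bm G_n,\bo_n,Z_n)$ by $o(1)$. Passing to a subsequence along which $(\bm G_n,\bo_n)$ converges in law proves (b).

For (c), every limit has $\bo\in\D$, and is therefore at most $\max_{\bo\in\D}\bo^\top(\bm G,Z)$. This maximum is positively homogeneous in $(\bm G,Z)$, so it has no atom at $c>0$. The portmanteau theorem gives the upper tail. The lower tail follows from the symmetry of $(\bm G,Z)$.

Finally, we verify the two formulas. For \eqref{eq:arc}, use polar coordinates for $(G,Z)$. If the polar angle is in $\Theta$, the maximum is the radius, which exceeds $c$ with probability $e^{-c^2/2}$. Otherwise the maximum is attained at an endpoint of the arc. The two remaining parts of the event are rotations of the two halves of $\{G>c\}$, so they have total probability $\bar\Phi(c)$. For \eqref{eq:hemi}, the maximum equals $\{\|\bm G\|^2+\max(Z,0)^2\}^{1/2}$. \qed

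\subsection{Proof of Corollary~\ref{cor:sip}}

Let $\hat{\bm V}=\bL^\top\bL/n$ and $\bm r_j=\bL_{[j]}^\top(\bm g_{[j]}-\bL_{[j]}\bm h^*)$, so that $\sum_j\E\bm r_j=\bm 0$. By Chebyshev's inequality, $\hat{\bm V}-\bm V$, $\bar{\bm v}-\bm v$ and $n^{-1}\sum_j\bm r_j$ are all $O_\PP(n^{-1/2})$. A union bound gives $\max_j\|\bL_{[j]}^\top\bL_{[j]}\|=O_\PP(n^{1/2})$. So $\bar H\Pto0$ and Assumption~\ref{a:lev} holds. Moreover,
\[
\bar\mu-\bm v^\top\bm h^*=(\bar{\bm v}-\bm v)^\top\bm h^*+\bar{\bm v}^\top\hat{\bm V}^{-1}\frac1n\sum_j\bm r_j=\frac1n\sum_j(\zeta_j-\E\zeta_j)+O_\PP(n^{-1}).
\]
The $\zeta_j^2$ are uniformly integrable. Lemma~\ref{lem:clt} with equal weights, or Chebyshev's inequality if $\tau_*=0$, gives $\sqrt n(\bar\mu-\bm v^\top\bm h^*)\dto\mathcal N(0,\tau_*^2)$. This term is a function of $(\bm X,\bm A)$. By Theorem~\ref{thm:main}(a), it is asymptotically independent of $\sqrt n(T-\bar\mu)=\sqrt n\,sZ_n$. \qed

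\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\psi$ take finitely many values $\bo_j\in\D$, on cells $I_j\subset\R^k$ whose boundaries are null sets. Consider the propensity score that equals $e_{\bo_j}$ when $\bm G_n\in I_j$. Since $\bm G_n$ is a function of $\bm X$, every event $E$ satisfies
\begin{equation}\label{eq:switch}
\PP(E)=\sum_j\PP_{e_{\bo_j}}(E,\ \bm G_n\in I_j).
\end{equation}
Thus Assumptions~\ref{a:lev} and \ref{a:cov} hold, and $\bo_n-\psi(\bm G_n)\Pto\bm 0$. By Theorem~\ref{thm:main}, $(\bm G_n,\bo_n,Z_n)\dto(\bm G,\psi(\bm G),Z)$.

Now fix a law of $(\bm G,\bo)$. Round $\bo$ to a finite net of $\D$, and cut a large box in $\R^k$ into small cubes. Cut each cube into slabs, one for each net point, with Gaussian mass equal to the joint probability of that cube and net point. Map each slab to its net point, and the complement of the box to any net point. Refining this construction gives maps $\psi_l$ with $(\bm G,\psi_l(\bm G))\dto(\bm G,\bo)$. Letting $l=l_n\to\infty$ slowly enough proves (a).

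For (b), let $\bo_1,\bo_2,\ldots$ be dense in $\D$. For each $\bm x$, the set $\{z:\bo_j^\top(\bm x,z)>c\}$ is empty, all of $\R$, or an upper half-line. These sets are therefore nested. Let $\psi(\bm x)$ be the first of $\bo_1,\dots,\bo_J$ with the largest set. Then
\[
\PP\{\psi(\bm G)^\top(\bm G,Z)>c\}=\PP\Big\{\max_{j\le J}\bo_j^\top(\bm G,Z)>c\Big\},
\]
which increases to $\Psi_\D(c)$ as $J\to\infty$. Part (a) and another diagonal argument give $\liminf\PP(S_n>c)\ge\Psi_\D(c)$. Theorem~\ref{thm:main}(c) gives the reverse inequality. \qed

\subsection{Proof of the claim in Example~\ref{ex:peer}}\label{app:peer}

Use the identity $\exp(3y^2/2n)\propto\int\exp(ry-nr^2/6)\,dr$. It shows that, given $\bm X$ and a latent variable $r$, the treatments are independent with probabilities $p_r(X_i)=\{1+e^{-2(r+X_i)}\}^{-1}$. Given $\bm X$, the density of $r$ is proportional to $\exp[n\{F_0(r)+\bar XF_1(r)\}]$, where
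\[
F_0(r)=-\frac{r^2}6+\frac12\log\{\cosh(r+1)\cosh(r-1)\},\qquad F_1(r)=\frac12\log\frac{\cosh(r+1)}{\cosh(r-1)}.
\]
The function $F_0$ is even, and $F_0''(0)=\mathrm{sech}^2(1)-1/3>0$. The function $F_1$ is odd, bounded and strictly increasing. Since $\bar X\Pto0$, the variable $r$ concentrates near the maximizers of $F_0$, which form a compact set that excludes zero.

The density ratio between $r$ and $-r$ is $\exp\{2n\bar XF_1(r)\}$, and $n|\bar X|\Pto\infty$. So $r$ has the sign of $G_n=\sqrt n\bar X$ with probability tending to one.

Apply Chebyshev's inequality given $(\bm X,r)$, and the law of large numbers to the frequencies of $(X_i,X_{i+1})$. The all-treated block of $\bL^\top\bL/n$ then differs by $o_\PP(1)$ from
\[
\E\big[p_r(X_1)p_r(X_2)(1,X_1)^\top(1,X_1)\big],
\]
where $r$ is held fixed in the expectation. This matrix is strictly increasing in $r$. Let $\theta_0$ be the limiting angle that corresponds to $r=0$. In any subsequential limit, $\theta<\theta_0$ on $\{G>0\}$ and $\theta>\theta_0$ on $\{G<0\}$. The mean of the limit law is therefore $\E[G\cos\theta]=\E[G(\cos\theta-\cos\theta_0)]>0$. \qed

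\subsection{Proof of Theorem~\ref{thm:ci}}

All moments in this proof are conditional on $(\bm X,\bm A)$, and $\Var(\bm\epsilon)\preceq C\Delta\bm I$. First,
\[
\E(\hat{\bm h}-\bm h^\circ)^\top\hat\bO(\hat{\bm h}-\bm h^\circ)\le C\Delta\,\tr\{\hat\bO(\bL^\top\bL)^{-1}\}=o_\PP(\sigma^2).
\]
The triangle inequality for the seminorm defined by $\hat\bO$ gives $\hat\tau=\tau+o_\PP(\sigma)$.

If $\bm w=\bm 0$, then $\hat s=s=0$. Otherwise rescale so that $\|\bm w\|=1$, and hence $s^2\ge1/C$. Write $\hat{\bm u}=\bm u+\bm m-\tilde{\bm u}$, where
\[
u_i=w_i\epsilon_i,\qquad m_i=w_i(\bm g-\bm H\bm g)_i,\qquad\tilde u_i=w_i(\bm H\bm\epsilon)_i.
\]
We have $\E\|\bm u\|^2\le C$ and $\E\|\tilde{\bm u}\|^2\le C\Delta\bar H$. By Lemma~\ref{lem:clt}, $\bm u^\top\bm B\bm u=s^2\{1+o_\PP(1)\}$.

In case (a), $\bm m=\bm 0$. Therefore
\[
|\hat{\bm u}^\top\bm B\hat{\bm u}-\bm u^\top\bm B\bm u|\le\Delta(2\|\bm u\|\|\tilde{\bm u}\|+\|\tilde{\bm u}\|^2)=o_\PP(1).
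\]

In case (b), $\bm K\succeq\bm B$, $\bm K\succeq\bm 0$ and $\|\bm K\|\le\Delta$. Thus $\tilde{\bm u}^\top\bm K\tilde{\bm u}=o_\PP(1)$. Also,
\[
\Var(\bm u^\top\bm K\bm m)\le C\Delta\bar H\|\bm K\bm m\|^2\le C\Delta^2\bar H\,\bm m^\top\bm K\bm m .
\]
Completing the square gives $2\bm u^\top\bm K\bm m+\bm m^\top\bm K\bm m\ge-o_\PP(1)$. Hence $(\bm u+\bm m)^\top\bm K(\bm u+\bm m)\ge\bm u^\top\bm B\bm u-o_\PP(1)$, and the triangle inequality gives (b).

In both cases $\hat\sigma\ge\sigma\{1-o_\PP(1)\}$. The coverage claims follow from Theorem~\ref{thm:main} and the continuity of $\Psi_\D$ on $(0,\infty)$. \qed

\subsection{Proof of Theorem~\ref{thm:primitive}}

We first bound the Gram matrix from below by one built from independent variables. Draw $R_j\sim\mathrm{Bernoulli}(2\eta)$ and fair coins $\xi_j$, all independent of each other and of $\bm X$. Generate the treatments in the order given by Assumption~\ref{a:prim}(c). Let $p_j$ be the conditional probability that unit $j$ is treated. Set $A_j=\xi_j$ if $R_j=1$, and otherwise treat the unit with probability $(p_j-\eta)/(1-2\eta)$. This produces the correct law of $(\bm X,\bm A)$, and
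\[
\bL^\top\bL\succeq\sum_i\bm Q_i,\qquad\bm Q_i=\Big(\prod_{j\in\mathcal N_i}R_j\Big)\bL_i(\bm\xi)\bL_i(\bm\xi)^\top.
\]
Here $\bm 0\preceq\bm Q_i\preceq Cd\,\bm I$ and $\sum_i\E\bm Q_i\succeq\kappa n\bm I$, with $\kappa=(2\eta)^m/C$.

Next we use a coloring argument as in Janson (2004). Divide the units into $m^2$ classes, within each of which the sets $\mathcal N_i$ are disjoint. The $\bm Q_i$ in one class are independent. For class $l$, let
\[
\bm W_l=\frac1{Cd}\sum_{i\in l}\{(1-e^{-1})\E\bm Q_i-\bm Q_i\}.
\]
For a fixed symmetric $\bm F$ and a random symmetric $\bm W$, Tropp (2012, Corollary 3.3) gives $\E\,\tr\exp(\bm F+\bm W)\le\tr\exp(\bm F+\log\E e^{\bm W})$. Convexity of the scalar exponential gives $\log\E e^{-\bm Q_i/(Cd)}\preceq-(1-e^{-1})\E\bm Q_i/(Cd)$. Applying these facts one unit at a time yields $\E\,\tr\exp(\bm W_l)\le d$. Since $\tr\exp$ is convex, also $\E\,\tr\exp(m^{-2}\sum_l\bm W_l)\le d$.

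As $1/2-e^{-1}>1/8$, Markov's inequality gives
\[
\PP\{\lambda_{\min}(\bL^\top\bL)\le\kappa n/2\}\le d\exp\{-\kappa n/(8m^2Cd)\}.
\]
If $d\log(2d)\le c_0n$ with $c_0$ small, then $d/n\to0$ and this bound tends to zero. Thus $\bar H=O_\PP(d/n)$, which proves Assumption~\ref{a:lev}.

The $\bm v_i$ have a dependency graph with neighborhoods of size at most $m^2$. Lemma~\ref{lem:clt} gives Assumption~\ref{a:cov}, directly in case (i) and through the Cram\'er--Wold device in case (ii).

It remains to check Assumption~\ref{a:var}. For a nonrandom $\bm y$ with $\bm v_i^\top\bm y$ uniformly bounded,
\[
n\,\bm y^\top\bO\bm y=\frac1n\sum_{i,j:\ \mathcal N_i\cap\mathcal N_j\ne\emptyset}\mathrm{Cov}(\bm v_i^\top\bm y,\bm v_j^\top\bm y).
\]
There are at most $m^2n$ terms. Each is the mean of a bounded function of at most $4m$ i.i.d.\ covariates. Its resampling version is the corresponding V-statistic, whose mean squared error is $O(1/n)$ uniformly. Therefore $n\,\bm y^\top(\hat\bO-\bO)\bm y\Pto0$. Similarly $\tr\,\hat\bO\le C'd/n$, so $\tr\{\hat\bO(\bL^\top\bL)^{-1}\}=O_\PP(d/n^2)$.

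In case (i), take $\bm y=\bm h$ and use $n\sigma^2\ge1/C$. In case (ii), polarization gives $n(\hat\bO-\bO)\Pto\bm 0$, and $\bm h^\circ=O_\PP(1)$. Moreover, $n\sigma^2\ge n\,\bar{\bm v}^\top(\bL^\top\bL)^{-1}\bar{\bm v}/C$ is bounded away from zero in probability. In both cases Assumption~\ref{a:var} follows. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

\paragraph{Discretization.}
Take a grid $\vartheta_1<\dots<\vartheta_J$ in $\Theta$ that contains both endpoints. Let $\Psi_J^*$ be the value of \eqref{eq:game} with $\Theta$ replaced by the grid. Given symmetric measures $Q_j$ at the grid points, define $Q_\theta$ by linear interpolation. Let $\kappa_J(x)$ be the largest total variation distance between two laws $\mathcal N(x\cos\theta,\sin^2\theta)$ whose angles lie in the same grid interval. Then
\begin{equation}\label{eq:grid}
\sup_\theta q(x;\theta,Q_\theta)\le\max_jq(x;\vartheta_j,Q_j)+\kappa_J(x).
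\end{equation}
Since $\theta_1>0$, we have $\E\kappa_J(G)\to0$ as the mesh tends to zero. Hence $\Psi_J^*(c)\to\Psi_\Theta^*(c)$.

\paragraph{Part (a).}
Put $\bm\nu=\bm\nu_0+t\bm\gamma/(\|\bm\gamma\|\sqrt n)$ and $\bm h=\bm h_0+\bm u/\sqrt n$. Define
\begin{gather*}
\hat t=\frac{\sqrt n\,\bm\gamma^\top(\bar{\bm X}-\bm\nu_0)}{\|\bm\gamma\|},\qquad\hat{\bm u}=\sqrt n(\hat{\bm h}-\bm h_0),\qquad\bm F=\frac{\bL^\top\bL}{n\sigma_\epsilon^2},\\
x=\hat t-t,\qquad z=\frac{\bm v_0^\top(\hat{\bm u}-\bm u)}{(\bm v_0^\top\bm F^{-1}\bm v_0)^{1/2}},\qquad\sigma_j=\frac{\|\bm\gamma\|}{\sqrt n\cos\vartheta_j}.
\end{gather*}
Under $e_{\vartheta_j}$ and the base parameter, the log-likelihood ratio of $(t,\bm u)$ is asymptotically normal, with mean equal to minus half its variance. These alternatives are therefore contiguous. For each fixed $(t,\bm u)$, contiguity and \eqref{eq:decomp} give
\begin{equation}\label{eq:local}
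(T-\mu_f)/\sigma_j=x\cos\vartheta_j+z\sin\vartheta_j+o_\PP(1),\qquad U-L\le\{2c+o_\PP(1)\}\sigma_j .
\end{equation}

Give $(t,\bm u)$ the prior $\mathcal N(\bm 0,R^2\bm I)$. Let $\Pi_j$ be the joint law of the parameter and data under $e_{\vartheta_j}$. This propensity score does not involve the parameter, so it cancels from the posterior. Given the data, $x$ and $\hat{\bm u}-\bm u$ are independent, with laws
\[
\mathcal N\Big(\frac{\hat t}{1+R^2},\frac{R^2}{1+R^2}\Big)\quad\text{and}\quad\mathcal N\big((R^2\bm F+\bm I)^{-1}\hat{\bm u},\ (\bm F+R^{-2}\bm I)^{-1}\big).
\]
The matrix $\bm F$ has a positive definite limit, and $\hat t$ and $\hat{\bm u}$ are of order $R$. So the expected total variation distance between the posterior of $(x,z)$ and $\mathcal N(\bm 0,\bm I_2)$ has limit superior at most $\varepsilon_R$, where $\varepsilon_R\to0$ as $R\to\infty$.

The shift $b_j=\{(L+U)/2-T\}/\sigma_j$ is a function of the data and any external randomization. Up to the error $\varepsilon_R$, the pair $(x,z)$ is therefore standard normal and independent of $b_j$ under $\Pi_j$. Let $Q_{j,n}$ be the symmetrized law of $b_j$ under $\Pi_j$. Partition $\R$ into Borel sets $I_{j,n}$ on which $j$ maximizes $q(\cdot\,;\vartheta_j,Q_{j,n})$.

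For each fixed $(t,\bm u)$, consider two propensity scores. The first uses $e_{\vartheta_j}$ when $x\in I_{j,n}$, and the second uses $e_{\vartheta_j}$ when $-x\in I_{j,n}$. Once $t$ is fixed, $x$ is a function of $\bm X$. By \eqref{eq:switch} and contiguity, both propensity scores are covered by the definition of honesty. Apply honesty to $\{L>\mu_f\}$ under the first and to $\{U<\mu_f\}$ under the second. Averaging over the prior, with the reverse Fatou lemma, gives
\[
\alpha\ge\limsup_n\sum_j\big\{\Pi_j(x\in I_{j,n},\,L>\mu_f)+\Pi_j(-x\in I_{j,n},\,U<\mu_f)\big\}.
\]
By \eqref{eq:local}, the event $L>\mu_f$ occurs if $x\cos\vartheta_j+z\sin\vartheta_j>c-b_j+o_\PP(1)$. The event $U<\mu_f$ occurs if $-x\cos\vartheta_j-z\sin\vartheta_j>c+b_j+o_\PP(1)$. The $o_\PP(1)$ terms can be dropped because the normal density is bounded and $\sin\vartheta_j>0$. Thus
\[
\alpha\ge2\limsup_n\sum_j\E\big[\mathbb I(G\in I_{j,n})\,q(G;\vartheta_j,Q_{j,n})\big]-2J\varepsilon_R\ge2\Psi_J^*(c)-2J\varepsilon_R .
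\]
Let $R\to\infty$, and then refine the grid.

\paragraph{Part (b).}
By \eqref{eq:grid}, there is a piecewise linear family $(Q_\theta)$ with $\E\sup_\theta q(G;\theta,Q_\theta)<\alpha/2$. This family is tight and is Lipschitz in total variation. Let $\hat\theta$ and $\theta_n'$ be the projections onto $\Theta$ of $\arctan(\hat s/\hat\tau)$ and $\theta_n$. Draw $b\sim Q_{\hat\theta}$ and report $T+(b\pm c)\hat\sigma$.

By Theorem~\ref{thm:ci}(a), $\hat\theta-\theta_n'\Pto0$ and $\hat\sigma/\sigma\Pto1$. With probability tending to one, we may therefore couple $b$ with a draw from $Q_{\theta_n'}$ that is independent of the errors given $(\bm X,\bm A)$. By Theorem~\ref{thm:main}(a), the two error probabilities equal $\E q(\pm G_n;\theta_n',Q_{\theta_n'})+o(1)$. The function $\sup_\theta q(\cdot\,;\theta,Q_\theta)$ is bounded and Lipschitz, so each error probability has limit superior below $\alpha/2$.

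\paragraph{Part (c).}
The derivative of $(c-x\cos\theta)/\sin\theta$ in $\theta$ has the sign of $x-c\cos\theta$. Its minimizer $\theta(x)$ over $\Theta$ is thus the angle for which $c\cos\theta$ is closest to $x$. With $\delta_0$ the point mass at zero,
\[
\Psi_\Theta(c)=\E q(G;\theta(G),\delta_0)=\E\sup_\theta q(G;\theta,\delta_0)\ge\Psi_\Theta^*(c).
\]
For the reverse inequality, fix $(Q_\theta)$, bound the supremum below by its value at $\theta(x)$, and put $x_1=c\cos\theta_1$.

If $x\le x_1$, then $c-x\cos\theta(x)>0$. For $y\ge0$ we have $\bar\Phi(y+b)+\bar\Phi(y-b)\ge2\bar\Phi(y)$, as the left side is nondecreasing in $|b|$. Hence $q(x;\theta(x),Q_{\theta(x)})\ge q(x;\theta(x),\delta_0)$.

If $x>x_1$, then $\theta(x)=\theta_1$. Let $F(y)=\PP(G>x_1,\ G\cos\theta_1+Z\sin\theta_1>y)$. It remains to show that $D(b)=F(c+b)+F(c-b)$ is minimized over $b\ge0$ at $b=0$. With $\phi$ the normal density, $-F'(y)=\phi(y)\Phi\{(y-c)\cot\theta_1\}$. So $D'(b)$ has the sign of
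\[
2cb-\ell(b\cot\theta_1),\qquad\text{where }\ell(y)=\log\{\Phi(y)/\Phi(-y)\}.
\]
The following identity of Owen (1956) can be checked by differentiation:
\[
\Phi(y)\Phi(-y)=\frac1\pi\int_0^1\frac{e^{-y^2(1+r^2)/2}}{1+r^2}\,dr .
\]
It shows that $\ell'(y)=\phi(y)/\{\Phi(y)\Phi(-y)\}$ increases on $[0,\infty)$. Thus $2cb-\ell(b\cot\theta_1)$ is concave and vanishes at zero, so $D$ never increases after it has started to decrease. Its infimum is therefore the smaller of $D(0)=2F(c)$ and $D(\infty)=\bar\Phi(x_1)$. Since $e^{y^2/2}\bar\Phi(y)$ is decreasing,
\[
2F(c)\le2\bar\Phi(c)\le2e^{-c^2\sin^2\theta_1/2}\,\bar\Phi(x_1)\le\bar\Phi(x_1).
\]
This proves (c).

For the final statement, suppose that an honest interval has width factor below $c_\alpha$. It then has width factor $c$ for some $c<c_\alpha$ with $c\sin\theta_1\ge\sqrt{2\log2}$. Parts (a) and (c) give $\Psi_\Theta(c)\le\alpha/2$, which is impossible because $\Psi_\Theta$ is strictly decreasing. \qed

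\end{document}
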